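\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\ad}[1]{\overline{#1}}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\vare}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SLE}{\operatorname{SLE}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Large deviations of multichordal $\SLE_{0+}$\\
without return estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
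We give a short proof of the theorem of Peltola and Wang that multichordal
$\SLE_{0+}$ satisfies a large deviation principle (LDP) in the Hausdorff
topology, with the multichordal Loewner energy as a good rate function.
The Loewner flow of a chord carries each point off the chord into a small
half-disc on the real line, and an elementary Bessel martingale shows that
$\SLE_\ka$ is very unlikely to enter such a half-disc.
This transfers Schilder's theorem to complete curves in one step, and it also
gives the compactness of the level sets.
No finite-time LDP for curves, return estimates, or quasiconformal maps are
used.

\bigskip
\noindent\textbf{Keywords:} Schramm-Loewner evolution (SLE), large deviations,
Loewner energy, Brownian loop measure

\bigskip
\noindent\emph{Mathematics Subject Classification} (2020): 60J67, 60F10, 30C55
\end{abstract}

\tableofcontents

\section{Introduction}

The Schramm-Loewner evolution $\SLE_\ka$, introduced in~\cite{Sch00}, is the
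random planar curve obtained by driving Loewner's equation with $\sqrt\ka B$,
where $B$ is a standard Brownian motion. As $\ka\to0+$, the large deviations of
the driving function are governed by its Dirichlet energy. Viewed as a
functional of the curve, this is the Loewner energy of Wang~\cite{Wan19} and
Friz \&~Shekhar~\cite{FS17}. Peltola \&~Wang~\cite[Thm.\,1.5]{PW24} proved the
corresponding large deviation principle (LDP) for the curves, both for one chord
and for several interacting chords.

Two things prevent a direct use of the contraction principle. The curve does not
depend continuously on its driving function, and the Hausdorff topology sees the
whole curve, so that no finite time horizon suffices. In this article, we handle
both with one elementary estimate, and thereby obtain a short proof of the
theorem in its full generality. We first recall the objects involved.

\subsection*{Reminder: multichordal SLE}

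Let $D$ be a Jordan domain. A \emph{chord} in $(D;x,y)$ is a simple curve from
$x\in\partial D$ to $y\in\partial D\smallsetminus\{x\}$ that otherwise lies in
$D$. We regard it as a compact set containing its endpoints. Let $\mc X$ be the
set of chords in $(\m H;0,\infty)$ of infinite half-plane capacity, and let
$\mc X(D;x,y)$ be its conformal image in $(D;x,y)$. These spaces carry the
Hausdorff topology, pulled back from the closed unit disc $\ad{\m D}$ by a
conformal map.

Fix distinct points $x_1,\ldots,x_{2n}\in\partial D$ in counterclockwise order,
lying on smooth boundary segments, and a \emph{link pattern}
$\alpha=\{\{a_1,b_1\},\ldots,\{a_n,b_n\}\}$, that is, a non-crossing pairing of
$\{1,\ldots,2n\}$. We orient each link from $a_j$ to $b_j$ and set
\[
\mc Y:=\prod_{j=1}^n\mc X(D;x_{a_j},x_{b_j}),\qquad
\mc X_\alpha:=\{\ad\g\in\mc Y\;|\;\g_1,\ldots,\g_n
\text{ are pairwise disjoint}\},
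\]
with the product topology and the relative topology, respectively. The
interaction of the chords is measured by
\begin{equation}\label{eq:m}
m(\ad\g):=\int\max\big(\#\{j\;|\;\ell\cap\g_j\neq\emptyset\}-1,\,0\big)\,
\ud\mu_D(\ell)\in[0,\infty],\qquad\ad\g\in\mc Y,
\end{equation}
where $\mu_D$ is Brownian loop measure (Section~\ref{subsec:BLM}).

Let $\m Q^\ka$ be the law on $\mc Y$ of $n$ independent chordal $\SLE_\ka$
curves. For $0<\ka<8/3$, \emph{multichordal} $\SLE_\ka$ is the probability
measure
\begin{equation}\label{eq:RN}
\m P^\ka_\alpha:=\frac{\nu^\ka}{\nu^\ka(\mc X_\alpha)},\qquad
\ud\nu^\ka:=\mathbf 1_{\mc X_\alpha}\exp\Big(\frac{c(\ka)}{2}\,m\Big)
\,\ud\m Q^\ka,\qquad c(\ka)=\frac{(3\ka-8)(6-\ka)}{2\ka},
\end{equation}
see~\cite{KL07,Law09}. By~\cite[Thm.\,1.2]{BPW21}, it is also the unique law on
$\mc X_\alpha$ under which each chord, conditionally on the others, is chordal
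$\SLE_\ka$ in the component left to it. Like~\cite{PW24}, we work
with~\eqref{eq:RN}.

\subsection{Large deviations of SLEs}

The \emph{Loewner energy} of a chord with driving function $W$ is
\[
I(\g):=I(W):=\frac12\int_0^\infty\dot W_t^2\,\ud t,
\]
understood to be $\infty$ unless $W$ is locally absolutely continuous. For
$\ad\g\in\mc Y$, set
\[
I_0(\ad\g):=\sum_{j=1}^nI(\g_j),\qquad J(\ad\g):=I_0(\ad\g)+12\,m(\ad\g).
\]
The \emph{Loewner potential} of~\cite{PW24} is
$\mc H_D=\frac1{12}J-\frac14\sum_j\log P_{D;x_{a_j},x_{b_j}}$, where $P_{D;x,y}$
is the Poisson excursion kernel. The last term does not depend on the chords, so
the \emph{multichordal Loewner energy} is
\[
I^\alpha_D:=12\Big(\mc H_D-\inf_{\mc X_\alpha}\mc H_D\Big)
=J-\inf_{\mc X_\alpha}J .
\]

\begin{thm}[{Peltola \&~Wang~\cite[Thm.\,1.5]{PW24}}]\label{thm:main}
For every closed set $F$ and every open set $O$ in $\mc X_\alpha$,
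\[
\limsup_{\ka\to0+}\ka\log\m P^\ka_\alpha[F]\le-\inf_FI^\alpha_D,\qquad
\liminf_{\ka\to0+}\ka\log\m P^\ka_\alpha[O]\ge-\inf_OI^\alpha_D .
\]
Moreover, the level sets $\{I^\alpha_D\le M\}$, $M\in[0,\infty)$, are compact.
In particular, $I^\alpha_D$ is lower semicontinuous.
\end{thm}

We refer to these three assertions together as an \emph{LDP with good rate
function}.

\subsection{Earlier proofs and the present approach}

The first result on large deviations of $\SLE_{0+}$ is due to
Wang~\cite{Wan19}, who treated the events of passing to the left or right of
finitely many points. The proof of Theorem~\ref{thm:main} in~\cite{PW24} has
three substantial parts. A finite-time LDP is obtained by comparing the
Carath\'eodory and Hausdorff topologies. It is extended to infinite time through
estimates on the probability, and on the energy, of returning near the starting
point; the probability estimate requires tracking the $\ka$-dependence of the
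constants in~\cite{FL15,Law15}. Finally, compactness of the level sets comes
from a construction with quasiconformal maps.

Guskov~\cite{Gus23} proved a single-chord LDP for locally uniform convergence in
capacity time, a topology that does not control the tail of the curve. Abuzaid
\&~Peltola~\cite{AP25} proved the multichordal LDP for uniform convergence of the
complete curves. This implies Theorem~\ref{thm:main}, and it requires
exponential tightness in addition to return estimates. We do not treat this
finer topology. Other SLE variants are considered in~\cite{Kru24,CHW26,AHP26},
again by first working in finite time.

Our argument is as follows. To be Hausdorff-close to a chord $\g$, it is enough
to avoid a suitable compact set $A$ disjoint from $\g$. Along the centered
Loewner flow $(f_t)$ of $\g$, each $z\in A\cap\m H$ satisfies
\[
\partial_t\big(\Im f_t(z)\big)^2=-4\sin^2\arg f_t(z)\qquad\text{for all }t\ge0.
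\]
Hence the flow eventually brings $z$ into a half-disc
$\{w\in\ad{\m H}\;|\;|w-x|<\vare|x|\}$ with $x$ real and $\vare$ as small as we
wish. This is an open condition on the point and on the driving function. From
then on, $\SLE_\ka$ enters the half-disc with probability at most
$\vare^{4/\ka-1}$. Finitely many such conditions cover $A$. Thus, if $\sqrt\ka B$
is close to the driving function of $\g$, then the \emph{entire} $\SLE_\ka$
curve is close to $\g$, up to an event of arbitrarily large exponential cost
(Proposition~\ref{prop:stability}). The two LDP bounds and the compactness of
the level sets all follow from this and Schilder's theorem.

Several auxiliary steps are known, and we credit them where they occur. In
particular, following marked points under the flow is in the spirit
of~\cite{Wan19}, and the passage from independent to interacting chords by
Varadhan's argument is that of~\cite{PW24}. What we believe to be new is the
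proof of Proposition~\ref{prop:stability} and its use in place of all three
parts described above.

\bigskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:loop}
concerns the loop term $m$. The core of the argument is in
Section~\ref{sec:LDP}.

\noindent{\bf Conventions.}
Lettered theorems are quoted from the literature, and numbered statements are
proved here. Apart from the former, we use only standard facts about Brownian
motion, the Loewner equation, and Brownian loop measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hausdorff topology}

Conformal maps between Jordan domains extend to homeomorphisms of the closures,
so they induce homeomorphisms of the chord spaces. Let $d$ be the metric on
$\ad{\m H}\cup\{\infty\}$ pulled back from $\ad{\m D}$. The following
observation is taken from~\cite[Sec.\,5.2]{PW24}.

\begin{lem}\label{lem:tube}
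Let $U\subset\mc X$ be an open neighborhood of $\g\in\mc X$. There is a compact
set $A\subset\ad{\m H}\smallsetminus\g$ such that every chord in $\mc X$
avoiding $A$ belongs to $U$.
\end{lem}

\begin{proof}
The sets $A_k:=\{z\;|\;d(z,\g)\ge1/k\}$ are compact and contain neither $0$ nor
$\infty$. Suppose that for each $k$, some chord $\g^k\notin U$ avoids $A_k$. A
subsequence of $(\g^k)$ has a Hausdorff limit, which is a connected subset of
the arc $\g$ containing both endpoints. So the limit is $\g$, a contradiction.
\end{proof}

\subsection{Loewner flows and SLE}

Let $C^0$ be the space of continuous functions $W\colon[0,\infty)\to\m R$ with
$W_0=0$, with the topology of locally uniform convergence. For
$z\in\ad{\m H}\smallsetminus\{0\}$, the \emph{centered Loewner flow} driven by
$W\in C^0$ solves
\begin{equation}\label{eq:LE}
f_t(z)=z-W_t+\int_0^t\frac{2\,\ud s}{f_s(z)}
\end{equation}
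up to the time $\tau(z)\in(0,\infty]$ at which it reaches $0$. Put
$H_t:=\{z\in\m H\;|\;\tau(z)>t\}$. The following properties are standard,
see~\cite[Ch.\,4]{Law05}; the last one is the continuous dependence of solutions
of ODEs on their data.
\begin{enumerate}[(L1),itemsep=0pt]
\item\label{L1} The map $f_t\colon H_t\to\m H$ is conformal, and
$(t,w)\mapsto f_t^{-1}(w)$ is continuous on $[0,\infty)\times\m H$.
\item\label{L2} If $\tau(z)>s$, then $t\mapsto f_{s+t}(z)$ is the trajectory of
$f_s(z)$ under the flow driven by $W_{s+\cdot}-W_s$.
\item\label{L3} For fixed $T\ge0$, the set of pairs $(z,W)$ with $\tau(z)>T$ is
open, and $f_T(z)$ is a continuous function of $(z,W)$ on this set.
\end{enumerate}
We say that $W$ \emph{generates} $\g\in\mc X$ if $\g$ has a parametrization
$(\g_t)_{t\ge0}$ such that $H_t=\m H\smallsetminus\g_{[0,t]}$ for all $t$. In
that case, a point $z\in\m H$ lies on $\g$ if and only if $\tau(z)<\infty$.
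Each $\g\in\mc X$ is generated by exactly one $W\in C^0$, its driving function.

\begin{theorem}[{Rohde \&~Schramm~\cite[Thms.\,4.1, 5.1, 6.1, 7.1]{RS05}}]
\label{thm:RS}\leavevmode
\begin{enumerate}[(i),itemsep=0pt]
\item Let $W\in C^0$. If $\g_t:=\lim_{y\to0+}f_t^{-1}(\ii y)$ exists for all $t$
and is continuous in $t$, then $H_t$ is the unbounded component of
$\m H\smallsetminus\g_{[0,t]}$ for all $t$.
\item For $0<\ka\le4$, the function $W^\ka:=\sqrt\ka B$ almost surely generates
a chord $\g^\ka\in\mc X$, called $\SLE_\ka$ in $(\m H;0,\infty)$.
\end{enumerate}
\end{theorem}

In other domains, $\SLE_\ka$ and the Loewner energy are defined by conformal
invariance. We use Schilder's theorem on the half-line, which is the projective
limit of its finite-time version.

\begin{theorem}[{Schilder; see~\cite[Thms.\,5.2.3 and 4.6.1]{DZ10}}]
\label{thm:Schilder}
The $n$-tuple $\ad W^\ka$ of independent copies of $W^\ka$ satisfies, as
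$\ka\to0+$, the LDP in $(C^0)^n$ with good rate function
$I(\ad W):=\sum_jI(W^j)$.
\end{theorem}

\subsection{Driving functions of finite energy}

The next lemma is known from~\cite{FS17,Wan19}. We include a direct proof, which
combines the derivative bound of~\cite{FS17} with the angle bound
of~\cite{Wan19}.

\begin{lem}\label{lem:finite}
If $W\in C^0$ and $E:=I(W)<\infty$, then $W$ generates a chord in $\mc X$.
\end{lem}

\begin{proof}
Write $h_t:=f_t^{-1}$. Fix $t\ge0$ and $y>0$, and let $z:=h_t(\ii y)$. For
$s\in[0,t]$, set
\[
Z_s:=f_s(z),\qquad Y_s:=\Im Z_s,\qquad S_s:=Y_s/|Z_s|,\qquad u_s:=\Re(1/Z_s).
\]
By~\eqref{eq:LE}, we have $\partial_s\log Y_s=-2/|Z_s|^2$ and
$\partial_s\log|f_s'(z)|=-\Re(2/Z_s^2)$, while
$\partial_s\log|Z_s|=\Re(2/Z_s^2)-u_s\dot W_s$ almost everywhere. Therefore,
\begin{equation}\label{eq:three}
\partial_sY_s^2=-4S_s^2,\qquad
\partial_s\log\big(Y_s|f_s'(z)|\big)=-4u_s^2,\qquad
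\partial_s\log S_s=u_s\dot W_s-4u_s^2 .
\end{equation}
The last expression is at most $\dot W_s^2/16$, and also at most
$\dot W_s^2/8-2u_s^2$. Since $S_t=1\ge S_0$, integrating these two bounds gives
$S_s\ge e^{-E/8}$ on $[0,t]$ and $\int_0^t4u_s^2\,\ud s\le E/2$. As
$Y_0\ge Y_t=y$, the first two identities in~\eqref{eq:three} now yield
\[
\Im h_t(\ii y)\ge2e^{-E/8}\sqrt t,\qquad
|h_t'(\ii y)|=1/|f_t'(z)|\le e^{E/2}.
\]
By the second bound, $h_t(\ii y)$ converges as $y\to0+$, uniformly in $t$. The
limit $\g_t$ is continuous by~\ref{L1}, and $\g_0=0$. By the first bound,
$\g_t\in\m H$ for $t>0$ and $\g_t\to\infty$ as $t\to\infty$.

Let $s<t$, and let $\tilde\g$ be the curve obtained in the same way from
$W_{s+\cdot}-W_s$. Then $\tilde\g_{t-s}\in\m H$, so~\ref{L2} gives
$\g_t=h_s(\tilde\g_{t-s})\in H_s$. By Theorem~\ref{thm:RS}(i), $H_s$ is disjoint
from $\g_{[0,s]}$. Thus $\g$ is simple. In particular,
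$\m H\smallsetminus\g_{[0,t]}$ is connected, so it equals $H_t$.
\end{proof}

\subsection{Brownian loop measure}\label{subsec:BLM}

Let $\m W^t_{z\to z}$ be $(4\pi t)^{-1}$ times the law of the planar Brownian
bridge from $z$ to $z$ of duration $t$, run at speed two. \emph{Brownian loop
measure} $\mu_D$ is the restriction of
\[
\int_0^\infty\frac{\ud t}{t}\int_{\m C}\m W^t_{z\to z}\,\ud z^2
\]
to the loops in $D$, with the root and the parametrization forgotten. It is
conformally invariant~\cite{LW04}. We say that a compact set $S\subset\m D$
\emph{surrounds} $z$ if $z$ lies in a bounded component of
$\m C\smallsetminus S$. The points surrounded by $S$ form an open set, and any
chord of $\m D$ through such a point meets $S$. We record three familiar facts.

\begin{lem}\label{lem:loops}
The measure $\mu:=\mu_{\m D}$ has the following properties.
\begin{enumerate}[(i),itemsep=0pt]
\item For $\delta>0$, the loops of diameter at least $\delta$ have finite mass.
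\item For $z\in\m D$, the loops surrounding $z$ have infinite mass.
\item For compact $K\subset\ad{\m D}$, almost every loop that hits $K$ has a
subarc surrounding a point of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Gaussian tail of the diameter of a bridge bounds the mass by
$C\int_0^\infty t^{-2}e^{-c\delta^2/t}\,\ud t<\infty$, for some constants
$c,C>0$.

(ii) By conformal invariance, we may take $z=0$. The set of loops in $r\m D$
surrounding $0$ has positive mass, which is independent of $r\in(0,1]$ by
scaling. These sets decrease to $\emptyset$ as $r\to0$, so the mass is infinite.

(iii) For planar Brownian motion $\omega$, the arc $\omega_{[s,2s]}$ surrounds
$\omega_0$ with a positive probability independent of $s$. By Blumenthal's
zero-one law, this almost surely happens for arbitrarily small $s$. Apply this
at the first hitting time of $K$, using the strong Markov property. The
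conclusion passes to a bridge of duration $t$: if it hits $K$, it does so before
time $t$, and on each $[0,t']$ with $t'<t$ its law is absolutely continuous with
respect to that of Brownian motion.
\end{proof}

\section{The loop term}\label{sec:loop}

Continuity of $m$ on $\mc X_\alpha$ appears in~\cite[Sec.\,3.1]{PW24}. We prove
it on all of $\mc Y$, so that level sets of $m$ stay away from colliding chords.

\begin{lem}\label{lem:m}
The map $m\colon\mc Y\to[0,\infty]$ is continuous, and
$\mc X_\alpha=\{m<\infty\}$.
\end{lem}

\begin{proof}
We may assume that $D=\m D$. Let $\ad\g^k\to\ad\g$ in $\mc Y$. A loop that
avoids $\g_j$ also avoids $\g_j^k$ for large $k$. By
Lemma~\ref{lem:loops}(iii), almost every loop that hits $\g_j$ has a subarc
surrounding a point of $\g_j$. For large $k$, this subarc surrounds a point of
$\g_j^k$ too, and therefore meets $\g_j^k$. Hence the integrand
in~\eqref{eq:m} for $\ad\g^k$ converges almost everywhere to that for $\ad\g$.

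If $\ad\g\in\mc X_\alpha$, then for some $\delta>0$, the chords of $\ad\g$, and
those of $\ad\g^k$ for large $k$, are at mutual distance at least $\delta$. The
integrands are then bounded by
$n\,\mathbf 1\{\operatorname{diam}\ell\ge\delta\}$.
Lemma~\ref{lem:loops}(i) and dominated convergence give
$m(\ad\g^k)\to m(\ad\g)<\infty$.

If $\ad\g\notin\mc X_\alpha$, then two of its chords share a point $z$, and
$z\in\m D$ because the marked points are distinct. Every loop surrounding $z$
hits both chords, so $m(\ad\g)=\infty$ by Lemma~\ref{lem:loops}(ii). Fatou's
lemma then gives $m(\ad\g^k)\to\infty$.
\end{proof}

\section{Large deviations of SLEs}\label{sec:LDP}

\subsection{Single-chord SLE: stability of the whole curve}

We begin with a crude estimate for hitting a half-disc. The optimal exponent is
$8/\ka-1$, see~\cite{AK08} and~\cite[App.\,A]{PW24}, but we do not need it. A
version of the deterministic comparison in the proof is used in~\cite{BN23} to
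show that SLE is transient.

\begin{lem}\label{lem:disc}
Let $0<\ka<4$, $0<\vare<1$, and $x\in\m R\smallsetminus\{0\}$. For the flow
driven by $W^\ka$,
\[
\m P\big[\tau(z)<\infty\text{ for some }z\in\m H\text{ with }
|z-x|<\vare|x|\big]\le\vare^{4/\ka-1}.
\]
\end{lem}

\begin{proof}
By scaling and reflection, we may take $x=1$. The process $X_t:=f_t(1)$
satisfies $\ud X_t=(2/X_t)\,\ud t-\sqrt\ka\,\ud B_t$. Let $\sigma$ be its
hitting time of $\vare$. By It\^o's formula,
$(\vare/X_{t\wedge\sigma})^{4/\ka-1}$ is a bounded martingale, so
$\m P[\sigma<\infty]\le\vare^{4/\ka-1}$.

Suppose now that $\sigma=\infty$, so that $X_t>\vare$ for all $t$. Let
$z\in\m H$ with $|z-1|<\vare$, and write $Z_t:=f_t(z)$. The driving function
cancels in $Z_t-X_t$, and~\eqref{eq:LE} gives
\[
\partial_t|Z_t-X_t|^2=-\frac{4\,\Re Z_t}{X_t|Z_t|^2}\,|Z_t-X_t|^2,
\qquad t<\tau(z).
\]
As long as $|Z_t-X_t|<\vare$, we have $\Re Z_t>0$, and so $|Z_t-X_t|$ decreases.
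It follows that $|Z_t-X_t|\le|z-1|$ for all $t<\tau(z)$. Thus
$|Z_t|\ge\vare-|z-1|>0$ for these $t$, and $\tau(z)=\infty$.
\end{proof}

The following statement is our substitute for continuity of the map
$W\mapsto\g$.

\begin{prop}\label{prop:stability}
Suppose that $W\in C^0$ generates $\g\in\mc X$. For every open neighborhood $U$
of $\g$ and every $M>0$, there is an open neighborhood $V\subset C^0$ of $W$
such that
\begin{equation}\label{eq:stability}
\limsup_{\ka\to0+}\ka\log\m P\big[W^\ka\in V,\ \g^\ka\notin U\big]\le-M .
\end{equation}
\end{prop}

\begin{proof}
Let $A$ be as in Lemma~\ref{lem:tube}, set $\vare:=e^{-M/4}$, and let $(f_t)$ be
the flow driven by $W$. Fix $z\in A$. We claim that there are $T\in[0,\tau(z))$
and $x\in\m R\smallsetminus\{0\}$ such that
\begin{equation}\label{eq:flat}
|f_T(z)-x|<\vare|x| .
\end{equation}
If $z$ is real, take $T=0$ and $x=z$. Otherwise $\tau(z)=\infty$, because
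$z\notin\g$. Integrating
$\partial_t(\Im f_t(z))^2=-4\big(\Im f_t(z)/|f_t(z)|\big)^2$ gives
\[
\int_0^\infty\Big(\frac{\Im f_t(z)}{|f_t(z)|}\Big)^2\,\ud t
\le\frac{(\Im z)^2}{4}<\infty .
\]
Hence $\Im f_T(z)<\vare\,|\Re f_T(z)|$ for some $T$, and we take
$x=\Re f_T(z)$.

By~\ref{L3}, there are open neighborhoods
$G_z\subset\ad{\m H}\smallsetminus\{0\}$ of $z$ and $V_z\subset C^0$ of $W$ such
that $\tau>T$ and~\eqref{eq:flat} hold, with the same $T$ and $x$, for all
starting points in $G_z$ and all driving functions in $V_z$.

Suppose that $W^\ka\in V_z$ and that $\g^\ka$ contains a point $z'\in G_z$. Then
$z'\in\m H$, and the flow driven by $W^\ka$ takes $z'$ at time $T$ to a point
$w\in\m H$ with $|w-x|<\vare|x|$. By~\ref{L2}, the flow driven by
$W^\ka_{T+\cdot}-W^\ka_T$ takes $w$ to $0$ in finite time. Since $T$ and $x$ are
deterministic, and this shifted process has the law of $W^\ka$,
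Lemma~\ref{lem:disc} gives
\[
\m P\big[W^\ka\in V_z,\ \g^\ka\cap G_z\neq\emptyset\big]\le\vare^{4/\ka-1},
\qquad 0<\ka<4 .
\]
Cover $A$ by $G_{z_1},\ldots,G_{z_N}$ and let $V:=V_{z_1}\cap\cdots\cap V_{z_N}$.
A chord outside $U$ meets $A$, so the probability in~\eqref{eq:stability} is at
most $N\vare^{4/\ka-1}$. As $N$ does not depend on $\ka$ and $4\log\vare=-M$,
this proves~\eqref{eq:stability}.
\end{proof}

\subsection{Large deviations of independent chords}

The next proof is a variation on the contraction principle; for other extensions
of that principle, see~\cite[Sec.\,4.2]{DZ10} and~\cite{Gar04,AP25}.

\begin{thm}\label{thm:indep}
The measures $\m Q^\ka$ satisfy the LDP in $\mc Y$ with good rate function
$I_0$.
\end{thm}

\begin{proof}
Identify $\mc Y$ with $\mc X^n$ by one conformal map for each factor. Write
$\Lambda(\ad W)$ for the tuple of chords generated by $\ad W\in(C^0)^n$, when it
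exists. Then $\ad\g^\ka:=\Lambda(\ad W^\ka)$ has law $\m Q^\ka$. For $M<\infty$,
the set $K_M:=\{\ad W\;|\;I(\ad W)\le M\}$ is compact by
Theorem~\ref{thm:Schilder}. By Lemma~\ref{lem:finite}, $\Lambda$ is defined on
$K_M$, and $\Lambda(K_M)=\{I_0\le M\}$. Proposition~\ref{prop:stability} holds
equally for $n$-tuples, by taking product neighborhoods and a union bound.

\medskip\noindent{\bf Upper bound.}
Let $F\subset\mc Y$ be closed. We may assume that $\inf_FI_0>0$. Let
$0<M<\inf_FI_0$. Then $\Lambda(K_M)$ lies in the open set
$U:=\mc Y\smallsetminus F$. By Proposition~\ref{prop:stability}, we can cover
$K_M$ by finitely many open sets $V_1,\ldots,V_N$
satisfying~\eqref{eq:stability} for this $U$. We have
\[
\m Q^\ka[F]\le\m P\big[\ad W^\ka\notin V_1\cup\cdots\cup V_N\big]
+\sum_{i=1}^N\m P\big[\ad W^\ka\in V_i,\ \ad\g^\ka\notin U\big].
\]
The first term involves a closed set on which $I>M$, so
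Theorem~\ref{thm:Schilder} and~\eqref{eq:stability} give
$\limsup\ka\log\m Q^\ka[F]\le-M$. Now let $M\nearrow\inf_FI_0$.

\medskip\noindent{\bf Lower bound.}
Let $I(\ad W)<\infty$, and let $V_0$ and $O$ be open neighborhoods of $\ad W$
and $\Lambda(\ad W)$, respectively. We show that
\begin{equation}\label{eq:joint}
\liminf_{\ka\to0+}\ka\log\m P\big[\ad W^\ka\in V_0,\ \ad\g^\ka\in O\big]
\ge-I(\ad W),
\end{equation}
which contains the lower bound. Take $V\ni\ad W$ from
Proposition~\ref{prop:stability} with $U=O$ and $M=I(\ad W)+1$, and shrink it so
that $V\subset V_0$. The probability in~\eqref{eq:joint} is at least
\[
\m P\big[\ad W^\ka\in V\big]-\m P\big[\ad W^\ka\in V,\ \ad\g^\ka\notin O\big].
\]
For small $\ka$, Theorem~\ref{thm:Schilder} and~\eqref{eq:stability} show that
the second term is less than half of the first. Hence~\eqref{eq:joint} follows
from Theorem~\ref{thm:Schilder}.

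\medskip\noindent{\bf Level sets.}
It suffices to show that $\Lambda$ is continuous on the compact set $K_M$. Let
$\ad W\in K_M$, and let $U$ be an open ball around $\Lambda(\ad W)$ with closure
$\ad U$ in $\mc Y$. Take $V\ni\ad W$ from Proposition~\ref{prop:stability}, with
$M+1$ in place of $M$. Suppose that $\Lambda(\ad W')\notin\ad U$ for some
$\ad W'\in V\cap K_M$. Applying~\eqref{eq:joint} to $\ad W'$, with $V_0=V$ and
$O=\mc Y\smallsetminus\ad U$, we get
\[
\liminf_{\ka\to0+}\ka\log\m P\big[\ad W^\ka\in V,\ \ad\g^\ka\notin U\big]\ge-M,
\]
contrary to the choice of $V$. So $\Lambda(V\cap K_M)\subset\ad U$, and the
radius of $U$ was arbitrary.
\end{proof}

\subsection{Large deviations of multichordal SLE}

It remains to reweight by the loop term. We spell out the usual proof of
Varadhan's lemma, since $m$ takes the value $\infty$ and its coefficient depends
on $\ka$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
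By Theorem~\ref{thm:indep} and Lemma~\ref{lem:m}, the function $J=I_0+12m$ is
lower semicontinuous on $\mc Y$. So $\{J\le M\}$ is a closed subset of the
compact set $\{I_0\le M\}$, and it lies in $\{m<\infty\}=\mc X_\alpha$. The
hyperbolic geodesics of $D$ joining the paired points have zero energy, and they
are disjoint because $\alpha$ is non-crossing. Hence
$L:=\inf_{\mc X_\alpha}J\in[0,\infty)$, and $I^\alpha_D=J-L$ has compact level
sets.

On $\mc X_\alpha$, we have
\[
\ud\nu^\ka=e^{-\beta_\ka m/\ka}\,\ud\m Q^\ka,\qquad\text{where}\quad
0<\beta_\ka:=\tfrac14(8-3\ka)(6-\ka)\;\xrightarrow{\ka\to0+}\;12 .
\]

\medskip\noindent{\bf Lower bound.}
Let $O\subset\mc X_\alpha$ be open, $\ad\g\in O$, and $\delta>0$. By
Lemma~\ref{lem:m}, the set $U:=O\cap\{m<m(\ad\g)+\delta\}$ is an open
neighborhood of $\ad\g$ in $\mc Y$. Since
$\nu^\ka(O)\ge e^{-\beta_\ka(m(\ad\g)+\delta)/\ka}\,\m Q^\ka[U]$,
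Theorem~\ref{thm:indep} gives
$\liminf\ka\log\nu^\ka(O)\ge-J(\ad\g)-12\delta$. Therefore,
\begin{equation}\label{eq:nu_lower}
\liminf_{\ka\to0+}\ka\log\nu^\ka(O)\ge-\inf_OJ .
\end{equation}

\medskip\noindent{\bf Upper bound.}
Let $F$ be closed in $\mc X_\alpha$, and let $\delta>0$ and $N\in\m N$. By
Lemma~\ref{lem:m}, each set $\{m\le k\delta\}$ is closed in $\mc Y$ and
contained in $\mc X_\alpha$, so $F_k:=F\cap\{m\le k\delta\}$ is closed in
$\mc Y$. Splitting according to the value of $m$, we obtain
\[
\nu^\ka(F)\le e^{-\beta_\ka N\delta/\ka}
+\sum_{k=1}^Ne^{-\beta_\ka(k-1)\delta/\ka}\,\m Q^\ka[F_k].
\]
On $F_k$ we have $I_0\ge\inf_FJ-12k\delta$. Thus, by Theorem~\ref{thm:indep},
$\limsup\ka\log\nu^\ka(F)\le-\min\big(12N\delta,\ \inf_FJ-12\delta\big)$.
Letting $N\to\infty$ and then $\delta\to0$ gives
\begin{equation}\label{eq:nu_upper}
\limsup_{\ka\to0+}\ka\log\nu^\ka(F)\le-\inf_FJ .
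\end{equation}

The choice $O=F=\mc X_\alpha$ shows that $\ka\log\nu^\ka(\mc X_\alpha)\to-L$.
Subtracting this limit from~\eqref{eq:nu_lower} and~\eqref{eq:nu_upper} gives
both bounds for $\m P^\ka_\alpha$, with rate function $J-L=I^\alpha_D$.
\end{proof}

\end{document}
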